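\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}

\title{\bf Half moments of convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\itshape
Schoen and Shkredov proved that a set whose higher energy is nearly minimal has a large subset whose iterated sumsets hardly grow. We give a short self-contained proof with better exponents. Two elementary inequalities for the moment of order $1/2$ of a convolution replace both the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
\end{abstract}

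\section{Introduction}

Consider a finite nonempty subset $A$ of an abelian group $\Gr$. Its \emph{energy of order} $\alpha>0$ is
$$
 \E_\alpha(A)=\sum_{x\in\Gr}|A\cap(A-x)|^\alpha ,
$$
so that $\E(A)=\E_2(A)$ is the usual additive energy. If $\E(A)=|A|^3/K$ and $\alpha>2$, then $\E_\alpha(A)\ge |A|^{\alpha+1}/K^{\alpha-1}$ by H\"older's inequality.

Schoen and Shkredov \cite[Theorem 53]{ss} described the sets that come close to this bound for some $\alpha>3$. Their optimal version of the Balog--Szemer\'edi--Gowers theorem says that if $\E_{3+\e}(A)=M|A|^{4+\e}/K^{2+\e}$ with $\e\in(0,1]$, then some $A'\subseteq A$ satisfies
\begin{equation}\label{f:ss}
 |A'|\gg M^{-\frac{3+6\e}{\e(1+\e)}}|A|,
 \qquad
 |nA'-mA'|\ll M^{6(n+m)\frac{3+4\e}{\e(1+\e)}}K|A'|
\end{equation}
for all $n,m$. The second implied constant comes from the Pl\"unnecke--Ruzsa inequality and is exponential in $n+m$. The point of the result is that $K$ occurs to the first power, however many summands there are. Shkredov \cite{sh-ineq,sh-new} later showed that a bound on $\E_3$ is enough. For $\E_3(A)=M|A|^4/K^2$ he obtained in \cite{sh-new}
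$$
 |A'|\gg M^{-10}\log^{-15}M\cdot|A|,
 \qquad
 |nA'-mA'|\ll (M^9\log^{14}M)^{6(n+m)}K|A'| .
$$
Under the same hypothesis we prove
$$
 |A'|\ge 2^{-7}M^{-11/2}|A|,
 \qquad
 |nA'-mA'|\le (2^{50}M^{36})^{n+m}K|A'| ,
$$
and (\ref{f:ss}) follows by one application of H\"older's inequality.

The earlier proofs have three main stages. A set of popular differences is first shown to have large energy, by a generalized Katz--Koester transform in \cite{ss}, and by dyadic pigeonholing and eigenvalues in \cite{sh-new}. (Remark 56 of \cite{ss} shortens this stage when $\e=1$, and elementary substitutes for the eigenvalue method were found by Olmezov \cite{olmezov} and Bloom \cite{bloom}.) The Balog--Szemer\'edi--Gowers theorem \cite{bs,gowers} then gives a subset with small doubling. Finally, the Pl\"unnecke--Ruzsa inequality bounds its iterated sumsets.

Our proof needs neither of these two theorems, because it does not pass through small doubling. We look instead for a function with small energy $\E_{1/2}$. Such a function is found by simple averaging, and it controls all iterated sumsets at once. Working with functions also simplifies the first stage, where a single truncation replaces the choice of a level set. The only results we assume are the inequalities of Cauchy--Schwarz, H\"older and Jensen.

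Section \ref{sec:notation} fixes the notation. Section \ref{sec:half} contains the two inequalities for $\E_{1/2}$, and in Section \ref{sec:structure} we combine them into a criterion for the existence of $A'$. The main theorem is proved in Section \ref{sec:main}. There we also recover the companion result \cite[Theorem 23]{ss}, in which $K$ is defined by $|A-A|=K|A|$.

\section{Notation}\label{sec:notation}

All functions on $\Gr$ are nonnegative and finitely supported, and a set is identified with its indicator function. We write
$$
 \|f\|=\sum_x f(x),\qquad
 (f\circ f)(x)=\sum_y f(y)f(y+x),\qquad
 \E_\alpha(f)=\sum_x (f\circ f)(x)^\alpha .
$$
The function $f\circ f$ is even, and $\|f\circ f\|=\|f\|^2$. For $t\in\Gr$ let
$$
 f_t(y)=f(y)f(y+t).
$$
Thus $\|f_t\|=(f\circ f)(t)$ and $A_t=A\cap(A-t)$.

The letter $A$ always denotes a finite nonempty subset of $\Gr$. We put $r=A\circ A$ and $C(u,v)=|A\cap(A-u)\cap(A-v)|$. Expanding the square gives the familiar identity
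\begin{equation}\label{f:C}
 \sum_{u,v}C(u,v)^2=\sum_{z,z'\in A}r(z-z')^2=\E_3(A).
\end{equation}
The sum of $k$ copies of a set $S$ is written $kS$. Throughout, $n$ and $m$ are nonnegative integers with $n+m\ge2$. Probability and expectation are denoted by $\mathbb P$ and $\mathbb E$.

\section{Basic properties of the energy $\E_{1/2}$}\label{sec:half}

The first lemma says that the functions $f_t$ have small $\E_{1/2}$ on average, whatever $f$ is. Passing from $f$ to $f_t$ is the dependent random choice of Gowers \cite{gowers}, in the form used by Sanders \cite{sanders} and Schoen \cite{schoen}; see also \cite{bloom,rs}.

\begin{lemma}\label{l:average}
Every function $f$ satisfies $\ \sum_t \E_{1/2}(f_t)^2\le\|f\|^4$.
\end{lemma}

\begin{proof}
Put $p=f\circ f$. For every $x$,
$$
 \sum_t (f_t\circ f_t)(x)=\sum_{y,t}f(y)f(y+x)\,f(y+t)f(y+t+x)=p(x)^2 .
$$
In particular, $f_t\circ f_t$ vanishes wherever $p$ does. By Cauchy--Schwarz,
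\[
 \sum_t\E_{1/2}(f_t)^2
 \le \sum_t\|p\|\sum_{x:\,p(x)>0}\frac{(f_t\circ f_t)(x)}{p(x)}
 =\|p\|^2=\|f\|^4 . \qedhere
\]
\end{proof}

The second lemma is the main new ingredient. Its telescoping sum is borrowed from Tao \cite[Proposition 4.5]{tao}, who bounded the iterated sumsets of the popular differences of a set $X$ in terms of $|X-X|$. We show that the much weaker information given by $\E_{1/2}$ suffices.

\begin{lemma}\label{l:growth}
Let $h:\Gr\to[0,1]$, $\theta>0$ and $S=\{s:(h\circ h)(s)\ge\theta\}$. Then for every $k\ge2$
$$
 |kS|\le\theta\left(\frac{\E_{1/2}(h)^2}{\theta^3}\right)^k .
$$
\end{lemma}

\begin{proof}
Put $q=(h\circ h)^{1/2}$ and $R=\|q\|=\E_{1/2}(h)$. Fix $x=s_1+\dots+s_k$ with $s_i\in S$. Choose $u_1,\dots,u_k$ independently, with
$$
 \mathbb P(u_i=u)=\frac{h(u)h(u+s_i)}{(h\circ h)(s_i)} .
$$
Each of $u_i$ and $u_i+s_i$ takes any given value $u$ with probability at most $h(u)/\theta\le1/\theta$. Set $u_{k+1}=u_1$ and
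$$
 d_i=(u_i+s_i)-u_{i+1},\qquad\text{so that}\qquad d_1+\dots+d_k=x .
$$

Since $u_i$ and $u_{i+1}$ are independent,
$$
 \mathbb P(d_i=y)\le\theta^{-2}\sum_u h(u+y)h(u)=\theta^{-2}q(y)^2 .
$$
Hence $q(d_i)>0$ with probability one, and $\mathbb E\,[1/q(d_i)]\le R/\theta^2$. Using Jensen's inequality twice, we get
$$
 \log\mathbb E\prod_{i=1}^k q(d_i)
 \ge\sum_{i=1}^k\mathbb E\log q(d_i)
 \ge-\sum_{i=1}^k\log\mathbb E\,\frac1{q(d_i)}
 \ge k\log\frac{\theta^2}{R} .
$$

On the other hand, $u_1$ and $(d_1,\dots,d_k)$ together determine $u_2,\dots,u_k$. Conditioning on $u_1$, we see that each value of $(d_1,\dots,d_k)$ has probability at most $\theta^{1-k}$. Therefore
$$
 \left(\frac{\theta^2}{R}\right)^k
 \le\mathbb E\prod_{i=1}^k q(d_i)
 \le\theta^{1-k}\sum_{y_1+\dots+y_k=x}q(y_1)\cdots q(y_k).
$$
Summing over $x\in kS$ gives $|kS|(\theta^2/R)^k\le\theta^{1-k}R^k$, as required.
\end{proof}

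\section{Large third energy and the structure of sets}\label{sec:structure}

We now show that $A$ has a structured subset whenever $r$ dominates a function with large third energy. The return to $A$ by intersection with a translate is the same as in \cite{ss}.

\begin{proposition}\label{p:structure}
Let $\D,N>0$ and $L\ge1$. Suppose that $f:\Gr\to[0,1]$ satisfies
$$
 \D f\le r,\qquad \|f\|\le N,\qquad \E_3(f)\ge N^4/L .
$$
Then there is $A'\subseteq A$ such that, for all $n,m$,
$$
 |A'|\ge\frac{\D N}{\sqrt{8L}\,|A|},
 \qquad
 |nA'-mA'|\le(2^{10}L^4)^{n+m}\,\frac{|A|}{\D}\,|A'| .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:average},
$$
 \sum_t\big(\E_{1/2}(f_t)^2+N^2\|f_t\|\big)\le2N^4\le2L\,\E_3(f)=2L\sum_t\|f_t\|^3 .
$$
So some nonzero $h=f_t$ satisfies $\E_{1/2}(h)^2+N^2\|h\|\le2L\|h\|^3$. In particular,
$$
 \E_{1/2}(h)^2\le2L\|h\|^3,\qquad \|h\|\ge N/\sqrt{2L}.
$$
Put $\theta=\|h\|/(8L)$ and $S=\{s:(h\circ h)(s)\ge\theta\}$. Then
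$$
 \sum_{s\notin S}(h\circ h)(s)\le\theta^{1/2}\,\E_{1/2}(h)\le\|h\|^2/2 .
$$
Thus $\sum_y h(y)\sum_{s\in S}h(y+s)\ge\|h\|^2/2$, and there is $y$ with $\sum_{s\in S}h(y+s)\ge\|h\|/2$. As $r\ge\D f\ge\D h$, we have
$$
 \sum_{a\in A}|A\cap(a+y+S)|=\sum_{s\in S}r(y+s)\ge\D\|h\|/2 .
$$
Hence one of the sets $A'=A\cap(a+y+S)$ has at least $\D\|h\|/(2|A|)$ elements, which proves the first bound.

Since $S=-S$, the set $nA'-mA'$ lies in a translate of $(n+m)S$. The second bound now follows from Lemma \ref{l:growth}, because $\E_{1/2}(h)^2/\theta^3\le2^{10}L^4$ and $\theta\le\|h\|/2\le|A||A'|/\D$.
\end{proof}

\section{The optimal version of the Balog--Szemer\'edi--Gowers theorem}\label{sec:main}

It remains to find the function $f$, and we take the square of a truncation of $r$. To bound its energy we estimate a weighted count $\sigma$ of triangles from both sides. This device is due to Shkredov \cite{sh-ineq,sh-new}. Bounding such counts from below without eigenvalues follows Olmezov \cite{olmezov} and Bloom \cite{bloom}.

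\begin{theorem}\label{t:main}
Let $\E(A)=|A|^3/K$ and $\E_3(A)=M|A|^4/K^2$. Then there is $A'\subseteq A$ such that, for all $n,m$,
$$
 |A'|\ge2^{-7}M^{-11/2}|A|,
 \qquad
 |nA'-mA'|\le(2^{50}M^{36})^{n+m}K|A'| .
$$
\end{theorem}

\begin{proof}
By Cauchy--Schwarz, $M\ge1$. Put $\D=M|A|/K$ and $N=K|A|/M^2$, so that
$$
 \E(A)=\D^2N,\qquad \E_3(A)=\D^3N,\qquad |A|^2=M\D N .
$$
Let $g=\min(r/\D,1)$ and $f=g^2$. Then $f\le1$, $\D f\le r$ and $\|f\|\le\E(A)/\D^2=N$. Define
$$
 d(b)=\sum_{z\in A}g(b-z),\qquad
 F(t,z)=\sum_{b\in A_t}g(b-z),\qquad
 \sigma=\sum_t\sum_{z\in A}F(t,z)^2 .
$$

Since $\min(\xi,1)\ge\xi-\xi^2/4$ for all real $\xi$, we have
$$
 \sum_{b\in A}d(b)=\sum_x r(x)g(x)\ge\frac{\E(A)}{\D}-\frac{\E_3(A)}{4\D^2}=\frac34\D N .
$$
Substituting $c=b+t$, and using $r\ge\D g$ and Cauchy--Schwarz, we obtain
$$
 \sum_t\sum_{z\in A}r(t)F(t,z)=\sum_{b,c\in A}d(b)\,r(b-c)
 \ge\D\sum_{b\in A}d(b)^2\ge\frac{9\D^3N^2}{16|A|} .
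$$
The left side is at most $(|A|\,\E(A)\,\sigma)^{1/2}$, again by Cauchy--Schwarz. Therefore
\begin{equation}\label{f:lower}
 \sigma\ge(3/4)^4\,\D^4N^3/|A|^3 .
\end{equation}

For the upper bound we expand the square. Two elements $b,c\in A$ both lie in $A_t$ for exactly $r(c-b)$ values of $t$, so
$$
 \sigma=\sum_{z,b,c\in A}g(b-z)g(c-z)r(c-b)=\sum_{u,v}C(u,v)g(u)g(v)r(v-u).
$$
By Cauchy--Schwarz with (\ref{f:C}), and then by H\"older,
\begin{equation}\label{f:upper}
 \sigma^2\le\E_3(A)\sum_t r(t)^2(f\circ f)(t)\le\E_3(A)^{5/3}\,\E_3(f)^{1/3} .
\end{equation}

Combining (\ref{f:lower}) and (\ref{f:upper}), we get
$$
 \E_3(f)\ge\frac{\sigma^6}{\E_3(A)^5}
 \ge\Big(\frac34\Big)^{24}\Big(\frac{\D N}{|A|^2}\Big)^9N^4
 \ge\frac{N^4}{2^{10}M^9} .
$$
Now apply Proposition \ref{p:structure} with $L=2^{10}M^9$, noting that $\D N/|A|=|A|/M$ and $|A|/\D\le K$.
\end{proof}

\begin{corollary}\label{c:ss}
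Let $\e>0$, $\E(A)=|A|^3/K$ and $\E_{3+\e}(A)=M|A|^{4+\e}/K^{2+\e}$. Then there is $A'\subseteq A$ such that, for all $n,m$,
$$
 |A'|\ge2^{-7}M^{-\frac{11}{2(1+\e)}}|A|,
 \qquad
 |nA'-mA'|\le\big(2^{50}M^{\frac{36}{1+\e}}\big)^{n+m}K|A'| .
$$
\end{corollary}

\begin{proof}
H\"older's inequality gives $\E_3(A)^{1+\e}\le\E(A)^\e\,\E_{3+\e}(A)$. So $\E_3(A)=M_0|A|^4/K^2$ with $1\le M_0\le M^{1/(1+\e)}$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{remark}
Corollary \ref{c:ss} contains (\ref{f:ss}) for every $\e\in(0,1]$, because $M\ge1$ and
$$
 \frac{3+6\e}{\e}\ge9>\frac{11}2,\qquad \frac{6(3+4\e)}{\e}\ge42>36 .
$$
Moreover, $\E_3(A)\le|A|\,\E(A)$ for every set, so $M\le K$ in Theorem \ref{t:main}. The argument therefore also proves the classical Balog--Szemer\'edi--Gowers theorem with polynomial bounds.
\end{remark}

We finish with the case of a small difference set. Under the hypotheses below, \cite[Theorem 23]{ss} gives $|A'|\gg M^{-5/2}|A|$ and $|nA'-mA'|\ll M^{12(n+m)+5/2}K|A'|$. Here $f$ can be the indicator of a set, and its energy is bounded by a standard triangle count that goes back to \cite{ss-convex}.

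\begin{theorem}\label{t:difference}
Let $|A-A|=K|A|$ and $\E_3(A)=M|A|^4/K^2$. Then there is $A'\subseteq A$ such that, for all $n,m$,
$$
 |A'|\ge2^{-8}M^{-3/2}|A|,
 \qquad
 |nA'-mA'|\le6\,(2^{34}M^{12})^{n+m}K|A'| .
$$
\end{theorem}

\begin{proof}
By H\"older, $M\ge1$. Put $N=K|A|$, $\D=|A|/(6K)$ and $P=\{x:r(x)\ge\D\}$, so that $|P|\le N$. At most $\D N=|A|^2/6$ pairs in $A^2$ have their difference outside $P$. Hence at least half of the triples in $A^3$ have all three differences in $P$, that is,
$$
 \sum_{u,v\in P:\ v-u\in P}C(u,v)\ge|A|^3/2 .
$$
By Cauchy--Schwarz with (\ref{f:C}), and then by H\"older,
$$
 \frac{|A|^6}4\le\E_3(A)\sum_{t\in P}(P\circ P)(t)
 \le\frac{M|A|^6}{N^2}\,N^{2/3}\,\E_3(P)^{1/3} .
$$
Thus $\E_3(P)\ge N^4/(64M^3)$. Proposition \ref{p:structure} with $f=P$ and $L=64M^3$ gives both bounds.
\end{proof}

\end{document}
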